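# Sharp thresholds for the convergence of descent-biased trees to the Brownian tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose a rooted labelled tree on $n$ vertices with probability proportional to $q^{\#\text{descents}}$, where $q=q_n\in(0,1]$. We prove that it rescales to the Brownian continuum random tree in the Gromov–Prokhorov topology if and only if $nq\to\infty$. It does so in the Gromov–Hausdorff–Prokhorov topology if and only if $nq/(\log^*n)^2\to\infty$, where $\log^*$ is the iterated logarithm. This settles two open problems of Dubach, Thévenin and Wagner. We also find the order of the height in every regime, its limit law whenever $nq\to\infty$, and a tail bound uniform in $n$ and $q$.

## 1. Introduction

A *descent* of a rooted tree on $[n]=\{1,\dots,n\}$ is an edge whose parent is larger than its child. Let $T=T_{n,q}$ take the value $t$ with probability proportional to $q^{\operatorname{des}(t)}$. Reversing the labels exchanges $q$ and $1/q$, so we take $q=q_n\in(0,1]$. We equip $T$ with its root $\rho$, its graph distance $d_T$ and the uniform probability measure. Put
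$$a=nq,\qquad \lambda=\frac{\log(1/q)}{1-q},\qquad b=\lambda\sqrt a,$$
with $\lambda=1$ when $q=1$. We write $T/b$ for $T$ with distances divided by $b$, and $H(\cdot)$ for height.

Let $\mathcal T$ be the Brownian continuum random tree, normalised as the limit of $T_{n,1}/\sqrt n$. We abbreviate the rooted Gromov–Prokhorov and Gromov–Hausdorff–Prokhorov topologies to GP and GHP. GP convergence in law is equivalent to convergence in law, for each $k$, of the matrix of distances between the root and $k$ independent samples; see [7] and [6, Appendix A]. GHP convergence controls all vertices, and hence also the height and diameter.

### Previous results

For $q=1$, the scaling limit is due to Aldous [2], and the height has sub-Gaussian tails [1]. The limiting case $q=0$ is the random recursive tree, whose height is asymptotic to $e\log n$ [10]. Thévenin and Wagner [11] introduced the general model and found its local limit at the root.

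The strongest scaling limits known to us are those of Dubach, Thévenin and Wagner [6]:

* For **fixed** $q\in(0,1]$, $T/b\to\mathcal T$ in GP, with joint moments of the sampled distances.
* For fixed $a>0$, the sampled distances in $T_{n,a/n}/\log n$ converge to those of an explicit random dendron.

They leave two problems open. The first is GHP convergence, even for fixed $q$, where the obstacle is a lack of height bounds. The second is their conjecture that $T/b\to\mathcal T$ when $q\to0$ and $nq\to\infty$.

### New results

Let $\log^{(h)}$ be the $h$-fold iterate of the natural logarithm, and let $\log^*x=\min\{h\ge0:\log^{(h)}x\le1\}$.

**Theorem 1 (thresholds).** *Let $q=q_n\in(0,1]$ be any sequence.*

*(a) If $nq\to\infty$, then $T/b\to\mathcal T$ in law for GP, with all joint moments of the sampled distances. Otherwise, no deterministic rescaling of $T$ converges to $\mathcal T$ for GP.*

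*(b) If $nq/(\log^*n)^2\to\infty$, then $T/b\to\mathcal T$ in law for GHP, with all moments of the height. Otherwise, no deterministic rescaling of $T$ converges to $\mathcal T$ for GHP.*

The thresholds differ because the height contains an extra term that sampled distances do not detect.

**Theorem 2 (height).**

*(a) If $nq\to\infty$, then, jointly with the GP convergence,*
$$\frac{H(T)-\lambda\log^*n}{b}\xrightarrow{\ d\ }H(\mathcal T).$$

*(b) If $nq=O(1)$, then*
$$\frac{H(T)}{\log n}=\Big(\log^*n-\log^*\frac1{nq}\Big)_++O_{\mathbb P}(1).$$

In particular, for $q=a/n$ with $a$ fixed, the height is asymptotic to $\log n\,\log^*n$, although typical distances have order $\log n$.

**Theorem 3 (uniform tails).** *Let $\mu=\sum_{j=1}^n(a+(1-q)j)^{-1}$. There are absolute constants $C,c>0$ such that, for all $n\ge2$, $q\in(0,1]$ and $x>0$,*
$$\mathbb P\big(H(T)>\mu(\log^*n+x)\big)\le C\exp\Big(-\frac{cx^2}{nq+x}\Big).$$

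For fixed $q$, this gives $\mathbb P(H(T)>x\sqrt n)\le C_qe^{-c_qx^2}$.

### Method

We represent $T$ exactly, for every $n$ and $q$, as a forest of recursive trees glued along a $p$-tree. An asymptotic version of this picture appears in [6] for $q=a/n$. A queue version of the Prüfer code, in the spirit of Deo and Micikevičius [5], expresses the height of a $p$-tree as the extinction time of an iteration. Here the iterated map is roughly $s\mapsto a\log(1+s/a)$, which produces the term $\log^*n$.

The main external input is the Camarri–Pitman limit theorem for $p$-trees [4], stated in Section 7. Blanc-Renaudie [3] gives general sufficient conditions for GHP convergence of $p$-trees. We instead estimate heights directly through the code.

### Conventions

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and "whp" means with probability tending to $1$. Put
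$$\ell=\log^*n,\qquad \kappa=(1+a)\mu .$$
We have $j\le a+(1-q)j\le\min(n,a+j)$ for $j\in[n]$, and $\lambda=\int_0^n(a+(1-q)x)^{-1}dx$. Therefore
$$1\le\mu\le1+\log n,\qquad 0\le\lambda-\mu\le\frac1a,\qquad \log n\le\mu+\log(1+a),\qquad \kappa\ge\log n. \tag{1}$$
In particular, $\ell\le C\kappa^{1/8}$ and $\sqrt\kappa\le\mu\sqrt{1+a}$. If $a=O(1)$, then $\mu=\log n+O(1)$. If $a\to\infty$, then $b\sim\mu\sqrt a$ and $\log n=o(b)$.

## 2. A code for $p$-trees that records the height

Let $p$ be a strictly positive probability on a finite set $\Gamma$. For $\emptyset\ne B\subsetneq\Gamma$, a *forest rooted at $B$* is a parent map $f:\Gamma\setminus B\to\Gamma$ without cycles. For $B=\emptyset$, we use the term for a rooted tree on $\Gamma$ with an arbitrary root.

Let $\operatorname{wt}(f)=\prod_\gamma p_{f(\gamma)}$, the product being over the vertices that have a parent. A forest chosen with probability proportional to this weight is a *$p$-forest*, or a *$p$-tree* when $B=\emptyset$.

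Let $Y_1,Y_2,\dots$ be independent with law $p$. List the elements of $\Gamma\setminus B$ as $\gamma_1,\dots,\gamma_r$ in order of first appearance. Let $N_B(t)$ be the number of them that occur among $Y_1,\dots,Y_t$, with $N_B(t)=0$ for $t\le0$.

**Lemma 4.** *Give $\gamma_j$ the parent $Y_{j-1}$ for $2\le j\le r$. If $B\neq\emptyset$, give $\gamma_1$ an independent parent $Y_0$ with law $p(\cdot\mid B)$. If $B=\emptyset$, make $\gamma_1$ the root.*

*(i) Each forest $f$ rooted at $B$ is obtained with probability $\operatorname{wt}(f)/p(B)$, or $\operatorname{wt}(f)$ if $B=\emptyset$.*

*(ii) Define*
$$s_0=r,\qquad s_{h+1}=N_B(s_h-1). \tag{2}$$
*The vertices outside $B$ that have a descendant at distance $h$ are exactly $\gamma_1,\dots,\gamma_{s_h}$.*

*Proof.* (i) There are no cycles, since $Y_{j-1}\in B\cup\{\gamma_1,\dots,\gamma_{j-1}\}$. Call $(Y_0,\dots,Y_{r-1})$ the *word*, omitting $Y_0$ if $B=\emptyset$. Call the childless vertices outside $B$ *leaves*. These are the elements of $\Gamma\setminus B$ missing from the word, so they form a final segment of $\gamma_1,\dots,\gamma_r$. Given the word, the law of their order depends only on the set of leaves.

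Fix $f$ and an order of its leaves. We claim that exactly one word produces $f$ with this order. Put the leaves in a queue, in reverse order. Repeatedly delete the front vertex and write down its parent, if it has one, filling the word from right to left. If that parent lies outside $B$ and has just lost its last child, append it to the queue. The queue always consists of the leaves of the remaining forest, so all of $\Gamma\setminus B$ is deleted. The last vertex deleted has its parent in $B$, or is the root.

A non-leaf joins the queue exactly when its leftmost occurrence is written. Thus the reversed deletion order lists the non-leaves by first appearance, followed by the leaves in the prescribed order. So this word produces $f$. Conversely, suppose a word produces $f$ with the given order. Reading it from right to left, one meets the leftmost occurrences of the non-leaves in decreasing order of index. By induction, the procedure deletes $\gamma_r,\gamma_{r-1},\dots$ and recovers that word. This proves the claim.

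The word has probability $\operatorname{wt}(f)/p(B)$, or $\operatorname{wt}(f)$ if $B=\emptyset$. Summing over the orders of the leaves proves (i).

(ii) The parents outside $B$ of $\gamma_1,\dots,\gamma_s$ are the values outside $B$ among $Y_1,\dots,Y_{s-1}$. These are $\gamma_1,\dots,\gamma_{N_B(s-1)}$. Now use induction on $h$. ∎

Thus the *extinction time* $\min\{h:s_h=0\}$ is the largest distance to $B$ if $B\ne\emptyset$, and is the height plus one if $B=\emptyset$. It is at most $h+s_h$ for every $h$, because the sequence decreases strictly until it vanishes.

By (i), the total weight of trees is $1$ and that of forests rooted at $B\neq\emptyset$ is $p(B)$. These are the classical weighted Cayley formulas. Consequently, if $S$ is a $p$-tree and $\tau$ is a rooted tree on a nonempty set $B\subseteq\Gamma$, then
$$\mathbb P(S\text{ contains }\tau\text{ and has the same root})=\operatorname{wt}(\tau)\,p(B). \tag{3}$$
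Given this event, the remaining edges form a $p$-forest rooted at $B$.

## 3. An exact construction of $T$

Put $w_i=a+(1-q)(i-1)$. Define a random forest $F$ on $[n]$ by letting the vertices choose independently. Vertex $i$ is a root with probability $a/w_i$, and it has parent $j$ with probability $(1-q)/w_i$ for each $j<i$. For $q<1$, this is a Hoppe tree [8] with parameter $a/(1-q)$ and with its root removed.

Let $\Gamma$ be the set of components of $F$, let $K=|\Gamma|$, and put $p_\gamma=|\gamma|/n$. Write $\bar v$ for the component containing $v$.

Given $F$, sample a $p$-tree $S$ on $\Gamma$. For every component other than the root of $S$, attach its root to an independent uniform vertex of its parent component.

**Proposition 5.** *The resulting tree has the law of $T_{n,q}$.*

*Proof.* By Lemma 4(i), given $F$, each way of completing $F$ to a rooted tree has probability $n^{1-K}$. Fix a tree $t$. The forests from which it can arise correspond to arbitrary subsets of its non-descent edges. Each has $n-K$ edges and omits $K-1$ edges of $t$. Hence $t$ has probability
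$$\sum_F\frac{a^K(1-q)^{n-K}}{w_1\cdots w_n}\,n^{1-K}
=\frac1{w_2\cdots w_n}\sum_Fq^{K-1}(1-q)^{n-K}
=\frac{q^{\operatorname{des}(t)}}{w_2\cdots w_n}.$$
In the last step, a descent contributes $q$ and any other edge contributes $q+(1-q)=1$. ∎

From now on $T$ is built in this way. We write $g(v)$ for the depth of $\bar v$ in $S$. Probabilities include the randomness of $F$ unless stated otherwise.

## 4. The height of $S$

Let $U_1,U_2,\dots$ be independent uniform vertices, independent of $F$, and put $Y_j=\bar U_j$. Given $F$, the $Y_j$ are independent with law $p$. Let $D_t$ and $N(t)=N_\emptyset(t)$ count the distinct values among $U_1,\dots,U_t$ and among $Y_1,\dots,Y_t$, respectively. Call $Y_t$ a *repeat* if its value has occurred earlier.

The components of $F$ form a Chinese restaurant partition: vertex $i$ joins an existing block of size $d$ with probability $(1-q)d/w_i$. This partition is exchangeable [9, §3.1]. So if we read it in the order in which vertices first occur in $(U_j)$, we see the same restaurant process, independent of $(U_j)$. Therefore
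$$N(t)=G(D_t),\qquad K=G(n),\qquad G(d)=I_1+\dots+I_d, \tag{4}$$
where the $I_i$ are independent Bernoulli variables with means $a/w_i$.

Condition on the pattern of equalities among $U_1,\dots,U_t$ and among $Y_1,\dots,Y_t$. A component in which $d\geq1$ distinct vertices have been seen is then chosen next with probability
$$\frac dn+\Big(1-\frac{D_t}n\Big)\frac{(1-q)d}{a+(1-q)D_t}=\frac d{a+(1-q)D_t}. \tag{5}$$
Summing over components and using $D_t\ge N(t)$, we get
$$\mathbb P(Y_{t+1}\text{ is a repeat}\mid\text{pattern up to }t)\ge\frac{D_t}{a+D_t}\ge\frac{N(t)}{a+N(t)}. \tag{6}$$

We use two standard bounds for a sum $X$ of independent Bernoulli variables:
$$\mathbb P(X>x)\le e^{(e-1)\mathbb EX-x},\qquad \mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}.$$

Call a sequence of nonnegative integers *admissible* if $s_0\le n$ and $s_{h+1}\le N(s_h-1)$ for all $h$. The sequence (2) is admissible for every $B$.

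**Lemma 6.**

*(i) Let $A\ge\max(a,1)$. With probability at least $1-2e^{-A}$, every admissible sequence satisfies*
$$s_h\le28A\max(28,\log^{(h)}n)\qquad(0\le h\le\ell).$$

*(ii) Let $m\ge2$ be an integer. With probability at least $1-Ce^{-cm^2/(a+m)}$, every admissible sequence satisfies $s_h\le m$ for all $h\ge\ell+C(1+a/m)$.*

*Proof.* (i) If $q>1/2$, then $s_h\le n\le2A$. Otherwise $a/w_i\le2A/(2A+i-1)$. For integers $j\ge1$ and $d\le\min(n,Ae^j)$, this gives
$$\mathbb EG(d)\le1+2A\log(1+e^j/2)\le3Aj.$$
Thus $\mathbb P\big(N(\lfloor Ae^j\rfloor)>7Aj\big)\le e^{-Aj}$. By a union bound, with probability at least $1-2e^{-A}$,
$$N(t)\le14A\log(t/A)\qquad\text{for all }t\ge eA.$$
On this event put $x_h=s_h/(28A)$. If $x_h>28$, then $x_{h+1}\le\frac12\log(28x_h)\le\log x_h$. Since $x_0\le n$ and $(x_h)$ is nonincreasing, (i) follows.

(ii) Let $R(t)=t-N(t)$ count the repeats. We first show that, for integers $t\ge2$,
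$$\mathbb P\Big(R(t)<\frac{t^2}{24(a+t)}\Big)\le\exp\Big(-\frac{t^2}{96(a+t)}\Big). \tag{7}$$
For $t/2\le u<t$, let $J_u$ be the indicator that $Y_{u+1}$ is a repeat or $N(u)\le t/4$. By (6), $J_u=1$ has conditional probability at least $t/(4(a+t))$ given the past. There are at least $t/3$ such $u$. Hence $\sum J_u$ dominates a binomial variable of mean at least $t^2/(12(a+t))$. On the event in (7), we have $R(t)<t/4$, so $N(u)>t/4$ for all these $u$ and $\sum J_u\le R(t)$. This proves (7).

Apply (i) with $A=\max(a,m)$ to get $s_\ell\le784A$. Apply (7) at each $t_i=2^im<784A$, $i\ge0$. Since $t_i^2/(a+t_i)\ge2^im^2/(a+m)$, the total failure probability is at most $Ce^{-cm^2/(a+m)}$. (This bound is trivial if $m^2\le a+m$.)

When no failure occurs and $t_i<s_h\le2t_i$, we have
$$s_h-s_{h+1}\ge R(s_h-1)\ge R(t_i)\ge\frac{t_i^2}{24(a+t_i)}.$$
So at most $1+24(a+t_i)/t_i\le CA/t_i$ terms lie in $(t_i,2t_i]$. Summing over $i$ gives at most $CA/m\le C(1+a/m)$ terms in $(m,784A]$. ∎

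As a consequence,
$$\mathbb P(H(S)>\ell+x)\le Ce^{-cx^2/(a+x)}\qquad(x>0). \tag{8}$$
Indeed, if $x$ exceeds a large constant times $\sqrt{1+a}$, take $m=\lfloor x/2\rfloor$ and use $H(S)+1\le h+s_h$. For smaller $x$, the ratio $x^2/(a+x)$ is bounded and the claim is trivial. In particular, $H(S)\le\ell+O_{\mathbb P}(\sqrt{1+a})$.

The next lemma gives the matching lower bound.

**Lemma 7.** *Suppose $a\le\log n$, and put $\alpha=\min(a,1)$. Let $t=t_n$ be integers with $\alpha^2\log t\to\infty$. Then whp the sequence (2), with $B=\emptyset$, satisfies $s_h\ge t$ for all $0\le h\le\ell-\log^*t-3$.*

*Proof.* We have
$$\mathbb EK=\sum_{i=1}^na/w_i\le1+a\mu\le\kappa, \tag{9}$$
for all $n$ and $q$. Here $\kappa=O(\log^2n)$. So whp $K\le n^{1/3}$ and the first $\lfloor n^{1/3}\rfloor$ of the $U_j$ are distinct. Setting $s_{-1}=n+1$, we then have $s_{h+1}=G(s_h-1)$ whenever $h\ge-1$ and $s_h\ge1$.

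Since $a/w_i\ge\alpha/i$, we have $\mathbb EG(\lfloor e^j\rfloor)\ge\alpha j$ whenever $\lfloor e^j\rfloor\le n$. The probability that $G(\lfloor e^j\rfloor)<\alpha j/2$ for some such integer $j\ge\frac12\log t$ is at most
$$\sum_{j\ge\frac12\log t}e^{-\alpha j/8}\le\frac C\alpha e^{-\alpha(\log t)/16}\le\frac C{\alpha^2\log t}\to0.$$
Taking $j=\lfloor\log(s-1)\rfloor$, we conclude that whp $G(s-1)\ge\frac\alpha4\log s$ for all $t\le s\le n+1$.

Put $x_h=8s_h/\alpha$. For large $n$ we have $t\ge8/\alpha$. So $s_h\ge t$ implies $x_{h+1}\ge2\log s_h\ge\log x_h$. If $h$ is the first index with $s_h<t$, then $x_h\le t^2$, and
$$\ell\le\log^*x_{-1}\le h+1+\log^*(t^2)\le h+2+\log^*t.\qquad∎$$

## 5. Comparing $T$ with $S$

**Lemma 8.** *Let $0<\varepsilon\le1$ and $y,z\ge0$. Outside an event of probability at most*
$$C\kappa\varepsilon^{-2}e^{-c\varepsilon y}+ne^{2\mu-z},$$
*every vertex $v$ satisfies $|d_T(\rho,v)-\mu g(v)|\le\varepsilon\mu g(v)+y+z$.*

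*Proof.* The *line* of $v$ is the path in $F$ from $v$ to the root of its component. Let $\xi(v)$ be its number of vertices.

*Step 1: one line.* Reveal the line of $v$ by examining $j=v-1,v-2,\dots,1$. At step $j$, the smallest vertex found so far is known to have no parent larger than $j$. Its parent is therefore $j$ with conditional probability
$$r_j=\frac{1-q}{a+(1-q)j}\le\frac1j.$$
Thus, as in [8], $\xi(v)-1$ is a sum of independent Bernoulli variables. Its mean is $m(v)=\sum_{j<v}r_j\le\mu$. In particular,
$$\mathbb P\big(\max_v\xi(v)-1>z\big)\le ne^{2\mu-z}. \tag{10}$$

Let $\xi=\xi(U)$ for an independent uniform vertex $U$. Then
$$\mathbb E\xi=\sum_{j=1}^n\frac{1+(n-j)r_j}n=\mu.$$
For $|t|\le1/2$, the Bernoulli representation gives
$$\mathbb E\big[e^{t(\xi-1-m(U))}\mid U\big]\le e^{m(U)(e^t-1-t)}\le e^{\mu t^2}.$$
The variable $X=m(n)-m(U)$ satisfies $0\le X\le1+\log(n/U)$, so $\mathbb Ee^{3X/4}\le C$. Taylor's formula then gives $\mathbb Ee^{t(X-\mathbb EX)}\le e^{Ct^2}$ for $|t|\le1/2$. Now $\xi-\mu=(\xi-1-m(U))-(X-\mathbb EX)$ and $\mu\ge1$. Hence, for an absolute $C_0\ge1$,
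$$\mathbb Ee^{t(\xi-\mu)}\le e^{C_0\mu t^2}\qquad(|t|\le1/2). \tag{11}$$

*Step 2: concatenating lines.* Suppose that $v$ is a root of $F$ and $g(v)=h$. The path from $v$ to $\rho$ enters $h$ further components, at vertices $V_1,\dots,V_h$, and
$$d_T(\rho,v)=\xi(V_1)+\dots+\xi(V_h).$$
By (3) and the uniform choice of attachment points, any specified sequence $(V_1,\dots,V_h)$ has probability at most $n^{-h}$ given $F$. This probability is zero unless the lines of $v,V_1,\dots,V_h$ are disjoint.

The event that a specified path is a line depends only on the choices made by its own vertices. For disjoint paths these events are independent. Sum over the possible disjoint lines, factorise, and then drop the disjointness condition. For every set $I$, this gives
$$\mathbb P\big(v\text{ is a root of }F,\ g(v)=h,\ d_T(\rho,v)\in I\big)\le\frac a{w_v}\,\mathbb P(\xi_1+\dots+\xi_h\in I),$$
where the $\xi_i$ are independent copies of $\xi$.

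Using (11) with $t=\pm\varepsilon/(2C_0)$,
$$\mathbb P\big(|\xi_1+\dots+\xi_h-\mu h|>\varepsilon\mu h+y\big)\le2e^{-c\varepsilon y-c\varepsilon^2\mu h}.$$
Sum over $h$ and $v$, using (9). Outside an event of probability $C\kappa\varepsilon^{-2}e^{-c\varepsilon y}$, the claimed inequality holds without the term $z$ for all roots of $F$. The bound (10) extends it to all vertices. ∎

Put $\Delta=\max_v|d_T(\rho,v)-\mu g(v)|$. The tree $S$ is obtained from $T$ by contracting connected subtrees, and contraction respects last common ancestors. Hence
$$|H(T)-\mu H(S)|\le\Delta,\qquad |d_T(u,v)-\mu d_S(\bar u,\bar v)|\le4\Delta. \tag{12}$$

Apply Lemma 8 with $\varepsilon=\kappa^{-1/4}$, $y=\kappa^{1/3}$ and $z=2\mu+2\log n$. The failure probability tends to zero because $\kappa\ge\log n$. By (1) and (8),
$$\Delta\le4\mu+2\log(1+a)+o_{\mathbb P}(\mu\sqrt{1+a}).$$
Therefore
$$\Delta=o_{\mathbb P}(b)\ \text{ if }a\to\infty,\qquad \Delta=O_{\mathbb P}(\log n)\ \text{ if }a=O(1). \tag{13}$$

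## 6. Proofs of Theorems 3 and 2(b)

**Proof of Theorem 3.** It suffices to bound $\mathbb P(H(T)>\mu(\ell+4x))$ for $x\ge8\sqrt{1+a}$. For smaller $x$, the ratio $x^2/(a+x)$ is bounded.

Use Lemma 8 with $\varepsilon=x/(x+\ell)$ and $y=z=\mu x$. If its conclusion holds and $H(S)\le\ell+x$, then $H(T)\le\mu(\ell+4x)$. In view of (8), it remains to bound the two error terms of the lemma.

By (1), $\log n+2\mu\le4\mu\sqrt{1+a}\le z/2$. So the second term is at most $e^{-x/2}$.

For the first term, $\ell\le C\sqrt\kappa$ gives $\varepsilon^{-2}\le C\kappa$ and
$$\varepsilon y\ge\frac12\min\Big(\mu x,\ \frac\kappa\ell\cdot\frac{x^2}{1+a}\Big)\ge c\Big(\sqrt\kappa+\frac{x^2}{a+x}\Big).$$
Since $\kappa^2e^{-c\sqrt\kappa}$ is bounded, the first term is at most $Ce^{-cx^2/(a+x)}$. ∎

**Proof of Theorem 2(b).** Let $a=O(1)$ and $\alpha=\min(a,1)$, so that $\log^*(1/a)=\log^*(1/\alpha)$. Put $L=(\ell-\log^*(1/\alpha))_+$. By (12), (13) and $\mu=\log n+O(1)$, it suffices to prove that $H(S)=L+O_{\mathbb P}(1)$.

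For the upper bound, let $h=\min(\ell,L+1)$. Then $\log^{(h)}n\le1/\alpha$. Fix a large constant $A$. By Lemma 6(i), with probability at least $1-2e^{-A}$ we have $s_h\le u:=\lceil784A/\alpha\rceil$. On this event,
$$H(S)\le h+s_{h+1}\le L+1+N(u).$$
For large $n$ we have $q\le1/2$, so (4) gives $\mathbb EN(u)\le1+2a(1+\log u)$. This is bounded in $n$, since $a\log(1/\alpha)\le1$. As $A$ is arbitrary, $H(S)\le L+O_{\mathbb P}(1)$.

For the lower bound, let $\omega_n\to\infty$ arbitrarily slowly, and apply Lemma 7 with $t=\lceil\exp(\omega_n/\alpha^2)\rceil$. For large $n$, $\log^{(3)}t\le\max(\omega_n,1/\alpha)$. Since also $H(S)\ge0$, we get $H(S)\ge L-\log^*\omega_n-6$ whp. This holds for every such $\omega_n$, so $H(S)\ge L-O_{\mathbb P}(1)$. ∎

## 7. Proof of Theorem 1(a)

We use the following result of Camarri and Pitman [4]; see also [3].

> Consider a sequence of probabilities $p$ on finite sets, and put $\sigma^2=\sum_\gamma p_\gamma^2$. If $\max_\gamma p_\gamma/\sigma\to0$, then the $p$-tree, with measure $p$ and distances multiplied by $\sigma$, converges in law to $\mathcal T$ for GP.

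The rooted and unrooted versions are equivalent, because the root of a $p$-tree is a $p$-sample independent of the unrooted tree.

From now on, $W,W_1,W_2,\dots$ are independent uniform vertices, independent of the construction of $T$.

**Convergence.** Suppose $a\to\infty$, and let $p$ be the component masses of $F$. By (5),
$$\mathbb E\sigma^2=\mathbb P(Y_1=Y_2)=\frac1{a+1-q},\qquad \mathbb E\sum_\gamma p_\gamma^3=\mathbb P(Y_1=Y_2=Y_3)\le\frac2{a^2},$$
$$\mathbb E\sigma^4=\mathbb P(Y_1=Y_2,\ Y_3=Y_4)\le\frac1{a^2}+\frac6{a^3}.$$
Thus $a\sigma^2\to1$ and $\sqrt a\max_\gamma p_\gamma\to0$ in probability. Apply the quoted theorem conditionally on $F$, along subsequences on which these limits are almost sure. We get
$$(S,\ d_S/\sqrt a,\ p)\xrightarrow{\ d\ }\mathcal T\quad\text{for GP}. \tag{14}$$
Given $F$ and $S$, the $\bar W_i$ are independent $p$-samples. So (12) and (13) give $T/b\to\mathcal T$ for GP.

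**Moments.** By (3),
$$\mathbb P(g(W)=h\mid F)=\sum_{\gamma_0,\dots,\gamma_h\text{ distinct}}p_{\gamma_0}\cdots p_{\gamma_h}\,(p_{\gamma_0}+\dots+p_{\gamma_h}). \tag{15}$$
This is the conditional probability that $Y_{h+2}$ is the first repeat. Hence (6) gives
$$\mathbb P(g(W)\ge j)\le\prod_{u=1}^j\frac a{a+u}\le\exp\Big(-\frac{j^2}{2(a+j)}\Big).$$
Apply Lemma 8 with $\varepsilon=1$ and $y=z=xb$. Since $\log\kappa+\log n+\mu=o(b)$, we obtain $\mathbb P(d_T(\rho,W)>4xb)\le Ce^{-cx}$ for all $x\ge1$ and all large $n$. Every product of rescaled sampled distances is therefore uniformly integrable, and the joint moments converge.

**Necessity.** Suppose $a\le A$ along a subsequence. Then $\mu\to\infty$, so $\xi(W)/\mu\to1$ in probability by (11). By (15), $\mathbb P(g(W)=0)=\mathbb E\sigma^2\ge1/(1+A)$. On this event, $d_T(\rho,W)=\xi(W)-1$. Thus, for every $\delta>0$, along the subsequence,
$$\liminf\mathbb P\big((1-\delta)\mu\le d_T(\rho,W)\le(1+\delta)\mu\big)\ge\frac1{1+A}.$$
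The depth of a sample in $\mathcal T$ has the Rayleigh law. That law gives $[(1-\delta)y,(1+\delta)y]$ a mass that tends to zero with $\delta$, uniformly in $y>0$. Convergence to it would imply uniform convergence of distribution functions, so no rescaling of $d_T(\rho,W)$ converges to it. ∎

## 8. The distance to a sampled subtree

Let $B_k\subseteq\Gamma$ be the vertex set of the subtree of $S$ spanned by its root and $\bar W_1,\dots,\bar W_k$.

**Proposition 9.** *Suppose $a\to\infty$, and let $\varepsilon>0$.*

*(i) We have*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_\gamma d_S(\gamma,B_k)>\ell+\varepsilon\sqrt a\Big)=0.$$

*(ii) Whp, the subtree of $S$ formed by $\bar W$ and its descendants has height at least $\ell-\varepsilon\sqrt a$.*

*Proof of (i). Step 1: the mass of $B_k$.* We claim that, for every $M$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\big(p(B_k)\le M/\sqrt a\big)=0. \tag{16}$$

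Put the mark $i$ on $\bar W_i$. The *shape* of the spanned subtree is its isomorphism class as a rooted marked tree. Fix a possible shape $\tau$ with $m$ vertices. For $u\in\tau$, let $n_u\ge1$ be its number of children plus its number of marks, and put $t=\sum_un_u$. For an injection $\phi:\tau\to\Gamma$, define
$$\pi(\phi)=\prod_up_{\phi(u)}^{n_u},\qquad \beta(\phi)=\sum_up_{\phi(u)}.$$
By (3), given $F$, the marked subtree equals $\phi(\tau)$ with probability $\pi(\phi)\beta(\phi)$. Different injections give different marked subtrees, since every childless vertex is marked.

Let $Q=\mathbb E\sum_\phi\pi(\phi)$. This is the probability that $Y_1,\dots,Y_t$ have one specified pattern of equalities, with class sizes $(n_u)$. Likewise, $\mathbb E\sum_\phi\pi(\phi)\beta(\phi)$ is the probability that this pattern occurs and $Y_{t+1}$ is a repeat. By (6),
$$\mathbb P(\text{shape}=\tau)\ge\frac m{a+m}\,Q.$$
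On the other hand, $\mathbb P(\text{shape}=\tau,\ p(B_k)\le x)\le xQ$. Dividing and averaging over shapes gives
$$\mathbb P\big(p(B_k)\le M/\sqrt a\big)\le\mathbb E\min\Big(1,\ \frac M{\sqrt a}+\frac{M\sqrt a}{|B_k|}\Big).$$

The total length of a spanned subtree is a continuous function of the distance matrix. By (14), $|B_k|/\sqrt a$ therefore converges in law to the length $L_k$ spanned by the root and $k$ samples in $\mathcal T$. In the line-breaking construction [2], $L_k$ is the $k$-th point of a Poisson process of intensity $x\,dx$. So $L_k\to\infty$, and (16) follows.

*Step 2: the remaining forest.* Given $F$ and the marked subtree, the rest of $S$ is a $p$-forest rooted at $B_k$. If $B_k=\Gamma$ there is nothing to bound. Otherwise, generate this forest by Lemma 4 from a fresh sequence $(Y_j)$. We must bound the extinction time of (2).

Fix $x>0$, and put
$$m=\lceil x\sqrt a\rceil,\qquad t=\lfloor\varepsilon\sqrt a/3\rfloor,\qquad Z=\#\{1\le j\le t:Y_j\in B_k\}.$$
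The fresh sequence has the same joint law with $F$ as in Section 4. So Lemma 6(ii) bounds the time needed to reach $m$. Whenever $s_h>t$, we also have $s_{h+1}\le s_h-1-Z$. Once $s_h\le t$, at most $t$ steps remain. The extinction time is therefore at most
$$\ell+C\Big(1+\frac{\sqrt a}x\Big)+\frac m{1+Z}+t,$$
outside an event of probability at most $Ce^{-cx^2}+o(1)$.

Choose $x$ so large that this probability is small and $C/x<\varepsilon/4$. Conditionally, $Z$ is binomial with parameters $t$ and $p(B_k)$. By (16), $\mathbb P(Z\le4x/\varepsilon)$ tends to zero as $n\to\infty$ and then $k\to\infty$. When $Z>4x/\varepsilon$ and $n$ is large, the displayed bound is less than $\ell+\varepsilon\sqrt a$.

*Proof of (ii).* If $a>\log n$, then $\ell-\varepsilon\sqrt a<0$ for large $n$. So assume $a\le\log n$. Generate $S$ by Lemma 4 with $B=\emptyset$, and put $t=\lceil a^2\rceil$. Whp $D_t=t$. Since $W$ is an independent sample, (6) gives
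$$\mathbb P(\bar W\notin\{Y_1,\dots,Y_t\})\le\mathbb E\frac a{a+D_t}\to0.$$
Thus whp $\bar W=\gamma_j$ for some $j\le t$. By Lemmas 4(ii) and 7, its subtree whp has height at least $\ell-\log^*t-3=\ell-o(\sqrt a)$. ∎

## 9. Proofs of Theorems 2(a) and 1(b)

We use the facts that $\mathcal T$ is compact and that its mass measure has full support [2]. In particular, an infinite sequence of independent samples is almost surely dense.

**Proof of Theorem 2(a).** Let $M_k=\max_{i\le k}g(W_i)$, the height of the subtree on $B_k$. Proposition 9(i) bounds $H(S)-M_k$ from above. Proposition 9(ii), applied to each of $W_1,\dots,W_k$, bounds it from below. Together they give, for every $\varepsilon>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\big(|H(S)-\ell-M_k|>\varepsilon\sqrt a\big)=0.$$

For fixed $k$, Theorem 1(a) and (13) show that $(T/b,\,M_k/\sqrt a)$ converges in law to $\mathcal T$ together with the largest depth of $k$ samples in it. As $k\to\infty$, that depth increases to $H(\mathcal T)$. Therefore
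$$\Big(\frac Tb,\ \frac{H(S)-\ell}{\sqrt a}\Big)\xrightarrow{\ d\ }(\mathcal T,H(\mathcal T)).$$
Finally, $H(T)=\mu H(S)+o_{\mathbb P}(b)$, $b\sim\mu\sqrt a$, and $0\le(\lambda-\mu)\ell\le\ell/a=o(b)$. ∎

**Proof of Theorem 1(b): sufficiency.** Assume $\ell=o(\sqrt a)$. We first show that, for every $\varepsilon>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_v\min_{i\le k}d_T(v,W_i)>\varepsilon b\Big)=0. \tag{17}$$

By Proposition 9(i), for large $k$, all of $S/\sqrt a$ lies close to the subtree on $B_k$ with probability close to one. Regard edges as segments, and consider the largest distance from a point of this subtree to $\{\bar W_1,\dots,\bar W_{k'}\}$, where $k'\ge k$. This is a continuous function of the distance matrix of the root and the $k'$ samples. By (14), it converges in law to its analogue in $\mathcal T$, which tends to zero as $k'\to\infty$. This proves the version of (17) for $S/\sqrt a$. The bounds (12) and (13) transfer it to $T/b$.

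GP convergence and (17) imply GHP convergence, by the following standard argument. By Skorokhod's theorem, assume that $T/b\to\mathcal T$ almost surely for GP. Fix $\varepsilon,\eta>0$. By (17) and Markov's inequality, we can choose $k$ so that, for large $n$, the following holds with probability at least $1-\eta$: in each of the two spaces, $k$ independent samples form an $\varepsilon$-net with conditional probability at least $3/4$.

For large $n$, the spaces embed in a common metric space in which the distance between the roots and the Prokhorov distance between the measures are less than $\min(\varepsilon,1/(4k))$. By Strassen's theorem, the samples can then be coupled so that all $k$ pairs are within $\varepsilon$ with probability at least $3/4$. Some outcome satisfies all three conditions, so the Hausdorff distance is at most $2\varepsilon$. This proves GHP convergence.

The height is continuous for GHP. Theorem 3 gives $\mathbb P(H(T)>(1+x)b)\le Ce^{-cx}$ for $x\ge1$ and large $n$. So all moments of $H(T)/b$ converge.

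**Necessity.** Suppose $T/b'_n\to\mathcal T$ for GHP, for some deterministic $b'_n$. The convergence then also holds for GP, so $a\to\infty$ by Theorem 1(a). Both $d_T(\rho,W)/b$ and $d_T(\rho,W)/b'_n$ converge to the Rayleigh law, so $b'_n\sim b$. Hence $H(T)/b\to H(\mathcal T)$ in law.

By Theorem 2(a), also $H(T)/b-\ell/\sqrt a\to H(\mathcal T)$ in law. No probability law on $\mathbb R$ is invariant under a nonzero shift, so $\ell/\sqrt a\to0$. That is, $nq/(\log^*n)^2\to\infty$. ∎

## References

1. L. Addario-Berry, L. Devroye and S. Janson, *Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees*, Ann. Probab. 41 (2013), 1072–1087.
2. D. Aldous, *The continuum random tree I* and *III*, Ann. Probab. 19 (1991), 1–28, and 21 (1993), 248–289.
3. A. Blanc-Renaudie, *Limit of trees with fixed degree sequence*, arXiv:2110.03378.
4. M. Camarri and J. Pitman, *Limit distributions and random trees derived from the birthday problem with unequal probabilities*, Electron. J. Probab. 5 (2000), paper 2.
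5. N. Deo and P. Micikevičius, *A new encoding for labeled trees employing a stack and a queue*, Bull. Inst. Combin. Appl. 34 (2002), 77–85.
6. V. Dubach, P. Thévenin and S. Wagner, *Limits of descent-biased trees*, arXiv:2609.15451.
7. A. Greven, P. Pfaffelhuber and A. Winter, *Convergence in distribution of random metric measure spaces (Λ-coalescent measure trees)*, Probab. Theory Related Fields 145 (2009), 285–322.
8. K. Leckey and R. Neininger, *Asymptotic analysis of Hoppe trees*, J. Appl. Probab. 50 (2013), 228–238.
9. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
10. B. Pittel, *Note on the heights of random recursive trees and random m-ary search trees*, Random Structures Algorithms 5 (1994), 337–347.
11. P. Thévenin and S. Wagner, *Local limits of descent-biased permutations and trees*, arXiv:2312.11183.
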